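\documentclass[11pt,letterpaper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\dis}{\text{\textsc{dis}}}
\newcommand{\com}{\text{\textsc{com}}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pto}{\xrightarrow{\mathbb{P}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{A Maximum Principle for Load Balancing on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ servers placed at the vertices of a graph $G_N$. Each vertex receives a Poisson stream of tasks with exponential service times, and each task joins a shortest queue in the closed neighborhood of its vertex.

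Mukherjee, Borst and van Leeuwaarden proved that if every large set of vertices is adjacent to nearly the whole graph, then this system has the same fluid limit as the clique. Under a stronger form of the condition it also has the same diffusion limit. Their proof passes through several auxiliary assignment schemes and the scaling limits of those schemes.

We give a short, self-contained proof that compares $G_N$ with the clique directly. It follows a single integer-valued process, defined as a maximum over queue-length levels, and shows that this maximum rarely increases. The outcome is an explicit finite-$N$ bound that covers both scales, with finite or infinite buffers. For Erd\H{o}s--R\'enyi graphs of average degree $d\to\infty$, the occupancy process stays within $O_P(N\log(d)/d)$ of that of the clique on finite time intervals, which yields the known degree conditions for both scales.
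\end{abstract}

\section{Introduction}

\paragraph*{Background and motivation.}
The Join-the-Shortest-Queue (JSQ) policy is the benchmark for dispatching tasks to identical exponential servers. It presumes that any task can be sent to any server, which is costly when the servers are many and tasks depend on locally stored data. A natural restriction is to connect the servers by a graph and to let a task choose only among the server where it arrives and the neighbors of that server. Ordinary JSQ then corresponds to the clique.

Mukherjee, Borst and van Leeuwaarden~\cite{MBL18} showed that this restriction often costs nothing in the limit. Their main theorem gives connectivity conditions under which a graph sequence behaves like the clique on the fluid scale $N$ and on the diffusion scale $\sqrt N$. For Erd\H{o}s--R\'enyi graphs, it suffices that the average degree tends to infinity in the first case and grows faster than $\sqrt N\log N$ in the second. The purpose of the present paper is to give a simpler proof of this theorem.

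\paragraph*{Related work.}
The optimality of JSQ goes back to Winston~\cite{Winston77} and Weber~\cite{Weber78}. Majorization versions that allow finite buffers are due to Towsley, Sparaggis and Cassandras~\cite{TSC92,STC93}. The many-server diffusion limit of JSQ was found by Eschenfeldt and Gamarnik~\cite{EG18}, and the fluid limit was established in~\cite{MBLW18,BBD22}.

The proof in~\cite{MBL18} builds on the work of Mukherjee, Borst, van Leeuwaarden and Whiting~\cite{MBLW18}; see also the survey~\cite{BBLM22}. It first constructs a hybrid scheme that imitates the graph but always uses one of the $n+1$ shortest queues. A coupling inequality bounds the distance between the graph and this scheme. Schemes of this kind are then treated as in~\cite{MBLW18}, where they are placed between JSQ and a further scheme that behaves like JSQ with $N-n$ servers. The limit theorems for JSQ are used to close this sandwich, separately on each scale.

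We know of no other proof of the theorem. Bhamidi, Budhiraja and Dewaskar~\cite{BBD22} reproved the results of~\cite{MBLW18} by martingale and Skorokhod-map methods, for a model in which each task samples servers from the whole system. Weng, Zhou and Srikant~\cite{WZS20} used a connectivity condition similar to that of~\cite{MBL18} to obtain steady-state bounds, for finite buffers and loads below the Halfin--Whitt regime. Policies that sample a fixed number of neighbors are studied in~\cite{BMW19,RM23}.

\paragraph*{Approach and key contributions.}
We couple the graph with the clique and introduce no third system. Let $D_m$ be the number of tasks above level $m$ in the graph system minus that number in the clique, where discarded tasks count as lying above every level. The classical optimality of JSQ says that $D_m\geq0$. For a bound in the other direction we follow the maximum of $D_m-nm$ over a fixed range of levels $m$.

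Comparing a maximizing level with the level above it shows that at most $n$ service clocks can raise $D_m$. Comparing it with the level below shows that the graph system has at least $n$ queues shorter than $m$. An arrival can therefore raise $D_m$ only if its neighborhood misses all these queues, and this is the event that the connectivity condition makes rare.

This observation replaces the auxiliary schemes, the inequalities between them, and the appeal to their scaling limits. It gives one non-asymptotic inequality (Proposition~\ref{prop:finite}), from which both parts of the theorem follow in a few lines.

Several ingredients are borrowed. The coupling of departures by rank, the tail sums with a loss term, and the inequality $D_m\geq0$ come from the majorization literature~\cite{TSC92,STC93} and are central in~\cite{MBLW18}. Counting the arrivals that miss the $n$ shortest queues is an idea of~\cite{MBL18}, as is the use of a union bound for random graphs. Subtracting a linear function before maximizing is a standard device in maximum principles. Our contribution is its application to the differences $D_m$. The borrowed facts are short, and we prove them as well.

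\paragraph*{Organization of the paper.}
Section~\ref{sec:model} sets up the model and recalls the two notions of optimality. Section~\ref{sec:det} contains the main theorem and its complete proof. Random graphs are treated in Section~\ref{sec:random}, and Section~\ref{sec:conclusion} closes with some remarks. We write $\|\cdot\|_1$ for the $\ell_1$-norm and $\pto$ for convergence in probability, and $X_N=O_P(a_N)$ means that the sequence $X_N/a_N$ is tight.

\section{Model description and preliminaries}\label{sec:model}

Let $G$ be a simple graph on $V=\{1,\dots,N\}$, with one server at each vertex. For $U\subseteq V$, let $\cN[U]$ consist of $U$ and all neighbors of vertices in $U$. Every vertex receives its own Poisson stream of tasks of rate $\lambda$. These streams and the service times, which are exponential with mean one, are mutually independent. A task arriving at $v$ \emph{selects} a shortest queue in $\cN[\{v\}]$, with ties broken uniformly at random. It joins that queue unless the queue already holds $b$ tasks, in which case it is discarded. Here $b\in\{1,2,\dots,\infty\}$ is the buffer size. The order of service does not depend on the service times, so each nonempty queue loses a task at rate one.

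Let $Q_i(G,t)$ be the number of queues holding at least $i$ tasks at time $t$, so that $Q_i=0$ for $i>b$. The \emph{occupancy process} is $\QQ(G,t)=(Q_i(G,t))_{i\geq1}$, and $\|\QQ(G,t)\|_1$ is the total number of tasks. We compare $G$ with the clique $K_N$, started from the same queue lengths. The common initial occupancy $\QQ(0)$ has finitely many tasks, and may be random provided it is independent of subsequent arrivals and services. For a sequence of systems we write $\lambda_N$ and $\QQ^N(0)$.

\medskip\noindent
{\bf Scaling limits for the clique.}
Two regimes are of interest.
\begin{enumerate}
\item[(F)] The rate $\lambda_N=\lambda<1$ is fixed, and $\QQ^N(0)/N$ converges in $\ell_1$. Then $\QQ(K_N,\cdot)/N$ converges to a deterministic path~\cite{MBLW18,BBD22}.
\item[(D)] We have $\sqrt N(1-\lambda_N)\to\beta>0$ and $b\geq2$. Put $\bar\QQ=(Q_1-N,Q_2,Q_3,\dots)/\sqrt N$. The initial queue lengths are bounded by a constant, and $\bar\QQ^N(0)$ converges in distribution. Then $\bar\QQ(K_N,\cdot)$ converges weakly to a reflected diffusion~\cite{EG18,MBLW18}.
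\end{enumerate}
These results serve only to give meaning to the next definition. All that we use about the two regimes is that
\begin{equation}\label{eq:standing}
\sup_N\lambda_N<\infty\qquad\text{and}\qquad\|\QQ^N(0)\|_1=O_P(N).
\end{equation}

\medskip\noindent
{\bf Asymptotic optimality.}
The following notions were introduced in~\cite{MBL18}.

\begin{definition}
A graph sequence $\GG=\{G_N\}_{N\geq1}$ is \emph{$N$-optimal} if, in regime {\rm(F)}, the process $\QQ(G_N,\cdot)/N$ has the same weak limit as $\QQ(K_N,\cdot)/N$ on every finite time interval. It is \emph{$\sqrt N$-optimal} if, in regime {\rm(D)}, the same is true of $\bar\QQ(G_N,\cdot)$ and $\bar\QQ(K_N,\cdot)$.
\end{definition}

\section{Sufficient criteria for asymptotic optimality}\label{sec:det}

For $U\subseteq V$ and $0<x\leq N$, put
\[
\com(U)=|V\setminus\cN[U]|,\qquad \dis(G,x)=\max\{\com(U):U\subseteq V,\ |U|\geq x\}.
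\]
The two connectivity measures of~\cite{MBL18} are $\dis_1(G_N,\varepsilon)=\dis(G_N,\varepsilon N)$ and $\dis_2(G_N,\varepsilon)=\dis(G_N,\varepsilon\sqrt N)$. They are nonincreasing in $\varepsilon$, so only $\varepsilon\in(0,1)$ matters. Parts (i) and (ii) of the next theorem are the main result of~\cite{MBL18}.

\begin{theorem}\label{th:main}
Let $\GG=\{G_N\}_{N\geq1}$ be a graph sequence.
\begin{enumerate}[{\normalfont(i)}]
\item If $\dis_1(G_N,\varepsilon)=o(N)$ for every $\varepsilon\in(0,1)$, then $\GG$ is $N$-optimal.
\item If $\dis_2(G_N,\varepsilon)=o(\sqrt N)$ for every $\varepsilon\in(0,1)$, then $\GG$ is $\sqrt N$-optimal.
\end{enumerate}
More generally, suppose that \eqref{eq:standing} holds, that $g(N)\leq N$ tends to infinity, and that $\dis(G_N,\varepsilon g(N))=o(g(N))$ for every $\varepsilon\in(0,1)$. Then the graph and the clique can be coupled so that, for every $T>0$,
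\begin{equation}\label{eq:close}
\frac1{g(N)}\sup_{t\leq T}\|\QQ(G_N,t)-\QQ(K_N,t)\|_1\pto0 .
\end{equation}
\end{theorem}

A nonempty set $U$ satisfies $\com(U)\leq N-1-d_{\min}$, where $d_{\min}$ is the minimum degree. This gives the following consequence, also noted in~\cite{MBL18}.

\begin{corollary}
Minimum degree $N-o(N)$ implies $N$-optimality, and minimum degree $N-o(\sqrt N)$ implies $\sqrt N$-optimality.
\end{corollary}

The proof of Theorem~\ref{th:main} has three steps. Proposition~\ref{prop:order} bounds the differences of tail sums from below, and Proposition~\ref{prop:max} bounds them from above. Proposition~\ref{prop:finite} converts the two bounds into an $\ell_1$-estimate. All three concern a fixed graph $G$ on $N$ vertices. Superscripts $G$ and $K$ refer to the graph and the clique.

\medskip\noindent
{\bf Coupling by rank.}
Give the two systems the same arrival streams, and take $N$ further independent Poisson clocks of rate one. When clock $k$ rings, the $k$-th longest queue of each system loses a task if it has one. Ties in rank are broken by vertex label. Every queue is attached to exactly one clock at any time, so both systems have the correct law. An \emph{event} is an arrival or a ring of a clock.

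In either system, let $R(t)$ be the number of tasks discarded up to time $t$. For integers $0\leq m\leq b$, define
\[
S_m=R+\sum_{i>m}Q_i .
\]
This quantity changes in only two ways:
\begin{enumerate}
\item[(A)] An arrival raises $S_m$ by one if and only if the selected queue holds at least $m$ tasks. This includes the case that the task is discarded.
\item[(S)] Clock $k$ lowers $S_m$ by one if and only if $k\leq Q_{m+1}$.
\end{enumerate}
Put $D_m=S_m^G-S_m^K$ and $\delta_i=Q_i^G-Q_i^K$. These are integers that start at zero and change by at most one at each event. They are related by
\begin{equation}\label{eq:diff}
\delta_i=D_{i-1}-D_i,\qquad 1\leq i\leq b .
\end{equation}
Fix integers $1\leq n\leq N$ and $L\geq1$, and let
\[
\ell=\min\{L,b\},\qquad \tau=\inf\{t\geq0:Q_L^K(t)=N\},
\]
with $\inf\emptyset=\infty$. Thus $\tau$ is the first time at which every queue in the clique holds at least $L$ tasks.

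\begin{proposition}\label{prop:order}
Almost surely,
{\rm(i)} $D_m(t)\geq0$ for all $0\leq m\leq b$ and $t\geq0$, and
{\rm(ii)} $\delta_i(t)\geq0$ for all $i>\ell$ and $t\leq\tau$.
\end{proposition}

\medskip\noindent
{\bf A maximum principle.}
The process that we follow is
\[
F(t)=\max_{0\leq m\leq\ell}\,\big(D_m(t)-nm\big).
\]

\begin{proposition}\label{prop:max}
For every $T>0$,
\[
\E\sup_{t\leq T\wedge\tau}F(t)\leq\big(nL+\lambda\,\dis(G,n)\big)T .
\]
\end{proposition}

Let $A(T)$ be the total number of arrivals up to time $T$, a Poisson variable with mean $\lambda NT$.

\begin{proposition}\label{prop:finite}
For all $T,x>0$,
\begin{equation}\label{eq:finite}
\begin{split}
\Prob\Big(\sup_{t\leq T}\|\QQ(G,t)-\QQ(K_N,t)\|_1>x\Big)
&\leq\frac{L+1}{x}\Big(nL(1+T)+\lambda T\,\dis(G,n)\Big)\\
&\qquad+\Prob\big(\|\QQ(0)\|_1+A(T)\geq LN\big).
\end{split}
\end{equation}
\end{proposition}

In the next two proofs, all quantities are evaluated just before the event under consideration.

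\begin{proof}[Proof of Proposition~\ref{prop:order}]
We use induction over the events. It suffices to show that none of the quantities in question can decrease when it equals zero.

(i) If clock $k$ lowers $D_m$, then $Q_{m+1}^K<k\leq Q_{m+1}^G$ by (S). Hence $m<b$, and \eqref{eq:diff} gives $D_m>D_{m+1}\geq0$. If an arrival lowers $D_m$, then by (A) it selects a queue with at least $m$ tasks in the clique and one with fewer than $m$ tasks in the graph. Hence $m\geq1$ and $Q_m^K=N>Q_m^G$, and \eqref{eq:diff} gives $D_m>D_{m-1}\geq0$.

(ii) There is nothing to prove if $\ell=b$, so let $\ell=L$ and $i>L$. An arrival at a time $t\leq\tau$ finds a queue shorter than $L$ in the clique. It leaves $Q_i^K$ unchanged, and so cannot lower $\delta_i$. Clock $k$ lowers $Q_i$ if and only if $Q_{i+1}<k\leq Q_i$. If $\delta_i=0$ and the clock lowers $Q_i^G$, then $\delta_{i+1}\geq0$ gives
\[
Q_{i+1}^K\leq Q_{i+1}^G<k\leq Q_i^G=Q_i^K .
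\]
So it lowers $Q_i^K$ too, and $\delta_i$ stays at zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
The numbers $D_m-nm$ are integers that change by at most one at an event. Therefore $F$ increases by at most one, and it does so only if $D_m$ increases at a level $m$ where the maximum is attained. Let $m$ be such a level, at an event no later than $\tau$. Comparing $m$ with $m+1$ and with $m-1$, and using \eqref{eq:diff}, we find
\begin{align}
Q_{m+1}^K-Q_{m+1}^G&\leq n\qquad\text{if }m<\ell,\label{eq:above}\\
Q_m^K-Q_m^G&\geq n\qquad\text{if }m\geq1.\label{eq:below}
\end{align}

\emph{Services.} By (S), clock $k$ raises $D_m$ only if $Q_{m+1}^G<k\leq Q_{m+1}^K$. For $m<\ell$ there are at most $n$ such clocks, by \eqref{eq:above}. For $m=\ell$ there are none, by Proposition~\ref{prop:order}(ii). Altogether, at most $n\ell\leq nL$ clocks can raise $F$.

\emph{Arrivals.} An arrival does not change $D_0$, so let $m\geq1$. Let $U$ be the set of the $n$ shortest queues in the graph system, with ties broken by label; this set does not depend on $m$. By \eqref{eq:below} we have $Q_m^G\leq N-n$, so every queue in $U$ holds fewer than $m$ tasks. A task arriving in $\cN[U]$ therefore selects a queue with fewer than $m$ tasks, and by (A) it does not raise $D_m$. Hence only arrivals at the $\com(U)\leq\dis(G,n)$ vertices outside $\cN[U]$ can raise $F$.

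Up to time $\tau$, the upward jumps of $F$ thus have intensity at most $nL+\lambda\,\dis(G,n)$. Their expected number in $[0,T\wedge\tau]$ is at most $T$ times this bound. Since $F(0)=0$ and the jumps have size one, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Consider a time $t\leq\tau$. By Proposition~\ref{prop:order}(i) and the definition of $F$, the numbers $D_0,\dots,D_\ell$ all lie in $[0,F+nL]$. Hence \eqref{eq:diff} gives $|\delta_i|\leq F+nL$ for $i\leq\ell$. Proposition~\ref{prop:order}(ii) gives
\[
\sum_{i>\ell}|\delta_i|=\sum_{i>\ell}\delta_i=D_\ell-(R^G-R^K)\leq F+nL,
\]
because $R^G-R^K$ equals $D_b\geq0$ if $b<\infty$ and equals zero otherwise. Therefore
\[
\|\QQ(G,t)-\QQ(K_N,t)\|_1\leq(L+1)\big(F(t)+nL\big),\qquad t\leq\tau .
\]
On $\{\tau>T\}$, Markov's inequality and Proposition~\ref{prop:max} now give the first term in \eqref{eq:finite}. On $\{\tau\leq T\}$, the clique holds at least $LN$ tasks at some time in $[0,T]$, which gives the second term.
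\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $T,\eta>0$, $\varepsilon\in(0,1)$ and $L\geq1$. Apply \eqref{eq:finite} with $n=\lceil\varepsilon g(N)\rceil$ and $x=\eta g(N)$. Since $\dis(G_N,n)=\dis(G_N,\varepsilon g(N))=o(g(N))$, we obtain
\begin{multline*}
\limsup_{N\to\infty}\Prob\Big(\sup_{t\leq T}\|\QQ(G_N,t)-\QQ(K_N,t)\|_1>\eta g(N)\Big)\\
\leq\frac{\varepsilon L(L+1)(1+T)}{\eta}+\limsup_{N\to\infty}\Prob\big(\|\QQ^N(0)\|_1+A(T)\geq LN\big).
\end{multline*}
Let $\varepsilon\downarrow0$ and then $L\to\infty$. By \eqref{eq:standing} we have $\|\QQ^N(0)\|_1+A(T)=O_P(N)$, so the right side tends to zero. This proves \eqref{eq:close}.

For (i) take $g(N)=N$, and for (ii) take $g(N)=\sqrt N$, noting that the centering of $Q_1$ cancels in the difference. In both cases the uniform $\ell_1$-distance on $[0,T]$ between the scaled processes of the graph and the clique tends to zero in probability. The uniform distance dominates the Skorokhod distance, so the two sequences have the same weak limit.
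\end{proof}

\section{Asymptotically optimal random graph topologies}\label{sec:random}

We now recover the results of~\cite{MBL18} on random graphs, together with an error bound. Let $d=d(N)\leq N$, and consider two models, both independent of the arrivals and services.
\begin{enumerate}[(a)]
\item The graph $G_N$ contains a random graph whose edges are present independently, each with probability at least $d/N$. The Erd\H{o}s--R\'enyi graph with average degree $d$ is an example.
\item The graph $G_N$ is the erased random regular graph. Here $d$ is an integer and $Nd$ is even. Each vertex receives $d$ half-edges, and these are paired uniformly at random. Loops are then deleted and parallel edges are merged.
\end{enumerate}

\begin{theorem}\label{th:random}
In either model, suppose that $d\to\infty$. Then the following hold for almost every realization of $\GG=\{G_N\}_{N\geq1}$.
\begin{enumerate}[{\normalfont(i)}]
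\item $\GG$ is $N$-optimal.
\item If $d/(\sqrt N\log N)\to\infty$, then $\GG$ is $\sqrt N$-optimal.
\item Under \eqref{eq:standing} and the coupling of Section~\ref{sec:det}, for every $T>0$,
\[
\sup_{t\leq T}\|\QQ(G_N,t)-\QQ(K_N,t)\|_1=O_P\Big(\frac{N\log d}{d}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:random}]
Put $n=\lceil6N\log(d)/d\rceil$, and take $N$ so large that $d\geq e^2$ and $n\leq N$. If $\dis(G_N,n)\geq n$, then there are disjoint sets $U$ and $W$ of size $n$ with no edge between them. For a given pair of such sets, we claim that this has probability at most $\exp(-n^2d/(2N))$.

In model (a), the probability is at most $(1-d/N)^{n^2}$, which suffices. In model (b), reveal the partners of the half-edges of $U$ one at a time. This takes at least $nd/2$ steps. As long as $W$ has not been hit, its $nd$ half-edges are all unpaired, so the next step hits $W$ with probability at least $n/N$. The probability of never hitting $W$ is thus at most $(1-n/N)^{nd/2}$, which proves the claim.

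Since $\binom Nn\leq(eN/n)^n\leq d^n$ and $nd/(2N)\geq3\log d$, a union bound gives
\[
\Prob\big(\dis(G_N,n)\geq n\big)\leq d^{2n}d^{-3n}\leq\exp\Big(-\frac{6N\log^2d}{d}\Big)\leq\exp(-6\log^2N).
\]
The last step uses that $\log^2(x)/x$ decreases for $x\geq e^2$. By the Borel--Cantelli lemma, almost surely $\dis(G_N,n)<n$ for all large $N$. Fix such a realization.

We have $n=o(N)$, and $n=o(\sqrt N)$ under the hypothesis of (ii). Since $\dis(G_N,\cdot)$ is nonincreasing, (i) and (ii) follow from Theorem~\ref{th:main}. For (iii), take $x=Cn$ in \eqref{eq:finite}. The right side is uniformly small for large $N$ if we choose first $L$ and then $C$ large.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived the optimality criteria of~\cite{MBL18} from one coupling and a bound on the jump rate of one process. The argument uses little of the model. It does not need $\lambda<1$, and it allows any non-anticipating rule for breaking ties. It also applies unchanged to directed graphs, if $\cN[U]$ is read as the set of vertices that may send a task to $U$.

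The bound \eqref{eq:finite} grows with $T$, so by itself it gives no comparison of the stationary distributions on the diffusion scale. It would be interesting to know whether a variant of $F$ has a negative drift that yields such a comparison.

\end{document}
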